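\documentclass[reqno,centertags,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclarePairedDelimiter{\nm}{\|}{\|}
\DeclarePairedDelimiter{\gen}{\langle}{\rangle}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Blow-up of all periodic solutions to a 1D IPM model]{Finite time blow-up of all nonconstant periodic solutions to a 1D model of the incompressible porous media equation}
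\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kiselev and Sarsam introduced a non-local transport equation as a model for a boundary layer of thickness $a$ in the incompressible porous media (IPM) equation, and proved blow-up for even periodic data that are monotone on a half period. We show that every nonconstant smooth periodic datum blows up. We find the longest lifespan for a given oscillation, up to a universal factor for all $a$ and with the exact constant as $a\to0$. Nonconstant periodic weak solutions cannot stay in $C^\beta$ for all time if $\beta>1/2$, and we construct one that stays in $C^{1/2}$. On the real line, we prove blow-up for every bounded smooth datum with a critical point other than a global maximum. This includes all nonzero compactly supported data.
\end{abstract}
\subjclass[2020]{35B44, 35Q35, 76S05}
\keywords{IPM equation, non-local transport, singularity formation, symmetrization}
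\maketitle

\section{Introduction}

\subsection{Background and main results}

The 2D incompressible porous media (IPM) equation describes a density carried by a fluid that obeys Darcy's law under gravity. By assuming that the density occupies a layer of thickness $a>0$ along the boundary of a half-plane, Kiselev and Sarsam \cite{KS} obtained the following model for its boundary trace:
\begin{equation}\label{eq_model}
\partial_t\rho+u\,\partial_x\rho=0,\qquad u=gH_a\rho,\qquad \rho(\cdot,0)=\rho_0.
\end{equation}
Here $g>0$ is the gravitational constant and
\[
H_af(x):=P.V.\int_\R K_a(x-y)f(y)\,dy,\qquad K_a(y):=\frac{a^2}{\pi y(y^2+a^2)}.
\]
On the circle $\T$, each $\rho_0\in C^\infty(\T)$ generates a unique smooth solution on a maximal interval $[0,T_*)$, and
\begin{equation}\label{eq_BKM}
T_*<\infty\quad\Longrightarrow\quad\int_0^{T_*}\nm{\partial_x\rho(\cdot,t)}_\infty\,dt=\infty;
\end{equation}
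see \cite[Theorem 1.1 and Proposition 4.1]{KS}. The main result of \cite{KS} is that $T_*<\infty$ when $\rho_0\not\equiv0$ is even, vanishes at the origin, and is nondecreasing on $[0,\pi]$.

Later work on the model has also relied on symmetry. Liu and Zhang \cite{LZ} proved blow-up on the real line for several classes of even data, including non-monotone data for which a weighted integral is large. Zhang \cite{Z1,Z2} treated radial data for a multi-dimensional version. For the unforced IPM equation itself, particular smooth solutions that blow up are constructed in the recent preprints \cite{Dai,Zheng}.

More is known for the C\'ordoba--C\'ordoba--Fontelos (CCF) equation \cite{CCF05}, which up to the sign of $\rho$ is the case $a=\infty$, where $H_a$ becomes the Hilbert transform $H$. Blow-up without symmetry was proved for it on the line in \cite{CCF06,CC10,SV}. In our sign convention, the criteria of Silvestre and Vicol \cite{SV} cover decaying data with a negative minimum, and more generally data with a local extremum at which $(-\Delta)^{1/2}\rho_0<0$. For the related Wunsch equation, Preston and Washabaugh \cite{PW} showed that all nontrivial smooth periodic solutions blow up.

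Our first result removes every hypothesis on the shape of the data from the theorem of \cite{KS}. To state the lifespan bound, put $\osc f:=\sup f-\inf f$ and
\[
\tau(a):=\sup\{\,g\,T_*\osc\rho_0:\ \rho_0\in C^\infty(\T)\text{ is nonconstant}\,\}.
\]
Thus $\tau(a)$, which does not depend on $g$, is the best constant in $T_*\le\tau(a)/(g\osc\rho_0)$.

\begin{theorem}\label{thm_circle}
Fix $a,g>0$. For every nonconstant $\rho_0\in C^\infty(\T)$, the solution to \eqref{eq_model} satisfies $T_*<\infty$ and $\int_0^{T_*}\nm{\partial_x\rho}_\infty\,dt=\infty$. Moreover,
\[
1+\frac1a\lesssim\tau(a)\lesssim1+\frac1a\quad\text{for all }a>0,
\qquad\text{and}\qquad\lim_{a\to0}a\,\tau(a)=\frac{\pi^2}{4}.
\]
\end{theorem}

The limit $a\to0$ is the thin-layer regime for which the model was designed. We next ask how much regularity must be lost if a solution is continued past $T_*$. We call $\rho\in C(\T\times[0,T])\cap L^2(0,T;H^{1/2}(\T))$ a \emph{weak solution} on $[0,T]$ if
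\[
\int_\T(\rho(x,t)-\rho_0(x))\varphi(x)\,dx=-\int_0^t\gen{\partial_x\rho,\ u\varphi}\,ds
\]
for all $\varphi\in C^\infty(\T)$ and $t\in[0,T]$, where the bracket is the pairing of $H^{-1/2}$ with $H^{1/2}$. The critical H\"older exponent is exactly $1/2$.

\begin{theorem}\label{thm_holder}
Fix $a,g>0$.
\begin{enumerate}
\item[(i)] If a weak solution on $[0,T]$ belongs to $L^2(0,T;C^\beta(\T))$ for some $\beta>1/2$, then $gT\osc\rho_0\lesssim1+1/a$, with a constant independent of $\beta$.
\item[(ii)] There is a global weak solution in $L^\infty(0,\infty;C^{1/2}(\T))$ with nonconstant initial data.
\end{enumerate}
\end{theorem}

The exponent $1/2$ was singled out for the CCF equation in \cite{SV}, and that equation has explicit $C^{1/2}$ solutions on the line \cite{CC09,SV}.

Our last result is on the real line. It requires no symmetry, decay, largeness, or non-local sign condition.

\begin{theorem}\label{thm_line}
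Fix $a,g>0$. Suppose that $\rho_0\in C_b^\infty(\R)$ and that there is a point $x_0$ with
\[
\rho_0'(x_0)=0,\qquad\rho_0(x_0)<\sup\rho_0.
\]
Then \eqref{eq_model} has no solution in $C([0,\infty);C_b^\infty(\R))$.
\end{theorem}

\begin{remark}
Every nonzero $\rho_0\in C_c^\infty(\R)$ has such a point $x_0$. In particular, the blow-up of truncated data anticipated in the closing remark of \cite{KS} does occur. (For the local theory and \eqref{eq_BKM} in $H^s(\R)$, see \cite[Proposition 2.1]{LZ}.) The hypothesis also holds whenever $\rho_0$ has a nondegenerate local minimum. This is an open and dense condition in $C_b^\infty(\R)$, as one sees by perturbing $\rho_0$ near a point where it is close to its infimum.

The nonconstant data not covered by Theorem \ref{thm_line} are monotone fronts and single humps whose slope vanishes only where the maximum is attained, such as $\arctan x$ and $e^{-x^2}$. We expect that they also blow up, but we have not proved this.
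\end{remark}

Section \ref{sec_operator} collects properties of $H_a$, and Section \ref{sec_lower} proves the lower bounds on $\tau(a)$. We establish Theorems \ref{thm_circle} and \ref{thm_holder}(i) in Section \ref{sec_circle}, and Theorem \ref{thm_holder}(ii) in Section \ref{sec_cusp}. Section \ref{sec_line} proves Theorem \ref{thm_line} by a separate argument, which also gives a second proof that all nonconstant periodic data blow up.

\subsection{Notation}

We identify functions on $\T:=\R/2\pi\Z$ with periodic functions on $\R$. The space $C_b^\infty(\R)$ consists of the smooth functions that are bounded together with all their derivatives. We write $\nm{f}_p$ for the $L^p$ norm in space, $[f]_\beta$ for the H\"older seminorm, and $|E|$ for Lebesgue measure. The symbol of an operator is its eigenvalue on $e^{i\xi x}$. The constant in $A\lesssim B$ is universal unless parameters are shown as subscripts.

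Rescaling time removes $g$, so we take $g=1$ in all proofs. We also use that \eqref{eq_model} is invariant under translation, reflection in $x$, and the addition of a constant to $\rho$.

\section{The operator \texorpdfstring{$H_a$}{Ha} and the thin-layer limit}\label{sec_operator}

\subsection{Properties of \texorpdfstring{$H_a$}{Ha}}

Let $P_b(y):=b/(\pi(y^2+b^2))$ be the Poisson kernel, whose symbol is $e^{-b|\xi|}$. As observed in \cite{KS}, the operator $H_a$ has symbol
\[
-i\sgn(\xi)\,m_a(|\xi|),\qquad m_a(r):=1-e^{-ar}.
\]
On $\T$ it differs from $H$ by a smoothing operator, so it is bounded on $C^\beta(\T)$ for $0<\beta<1$. We put $\Lambda_a:=\partial_xH_a$ and $\Lambda:=(-\Delta)^{1/2}$.

For periodic Lipschitz $f$, integration by parts gives $H_af(x)=-\int_\T\Gamma(x-y)f'(y)\,dy$, where
\[
\Gamma(x):=\frac1{2\pi}\sum_{j\in\Z}\log\Big(1+\frac{a^2}{(x+2\pi j)^2}\Big)=\int_0^a\sum_{j\in\Z}P_b(x+2\pi j)\,db.
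\]
Let $k:=\Gamma''$ on $\T\setminus\{0\}$. For even $n\ge2$ and $y\neq0$,
\[
\frac{d^n}{dy^n}\log\Big(1+\frac{a^2}{y^2}\Big)=2(n-1)!\,\big(y^{-n}-\re\,(y+ia)^{-n}\big)>0.
\]
Hence $k$ is positive and convex on $(0,2\pi)$. It is symmetric about $\pi$, so it decreases on $(0,\pi]$, and $k(z)\gtrsim_az^{-2}$ there. For smooth periodic functions we have $\Lambda_af(x)=P.V.\int_\T(f(x)-f(y))k(x-y)\,dy$, and therefore
\begin{equation}\label{eq_form}
\int_\T f_1\,\Lambda_af_2\,dx=\frac12\iint_{\T^2}(f_1(x)-f_1(y))(f_2(x)-f_2(y))\,k(x-y)\,dx\,dy.
\end{equation}

On even functions, $H_a$ is described by the symmetric kernel
\[
G(x,y):=\Gamma(x-y)-\Gamma(x+y),\qquad x,y\in(0,\pi).
\]
Namely,
\begin{equation}\label{eq_even}
H_af(x)=-\int_0^\pi G(x,y)f'(y)\,dy\qquad\text{for even periodic Lipschitz }f.
\end{equation}
Integrating $k=\Gamma''$ twice shows that
\begin{equation}\label{eq_Gk}
2G(p,q)=\int_{-p}^p\int_q^{2\pi-q}k(y-x)\,dy\,dx>0,\qquad0<p<q<\pi.
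\end{equation}
Part (ii) of the next lemma is what makes $G$ relevant to solutions with no symmetry.

\begin{lemma}\label{lem_G}
Fix $a>0$.
\begin{enumerate}
\item[(i)] We have $G(x,y)\lesssim_a1+\big|\log|x-y|\big|$. There is $c_a>0$ such that $G\ge c_a$ on $I\times I$ for every interval $I\subset(0,\pi)$ with $|I|\le\dist(I,\{0,\pi\})$.
\item[(ii)] If $E\subset F\subset\T$ have measures $2p$ and $2q$, where $0<p<q<\pi$, then
\[
\int_E\int_{\T\setminus F}k(x-y)\,dy\,dx\ge2G(p,q).
\]
\item[(iii)] If $\nu$ is a finite positive measure on $(0,\pi)$ and $\psi\in C_c^\infty(0,\pi)$, then
\[
\Big(\int\psi\,d\nu\Big)^2\le\Big(\frac1a\nm{\psi}_2^2+\nm{\psi}_2\nm{\psi'}_2\Big)\iint G\,d\nu\,d\nu.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The upper bound in (i) follows from $G(x,y)\le\Gamma(x-y)$. For the lower bound, let $p<q$ lie in $I$, and restrict \eqref{eq_Gk} to $p-|I|<x<p$ and $q<y<q+|I|$. Since $3|I|\le\pi$, this gives $2G(p,q)\ge|I|^2k(3|I|)\gtrsim_a1$.

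For (ii), we use the Riesz rearrangement inequality on the circle \cite{BT}. It states that if $h\ge0$ is bounded, even, and nonincreasing on $[0,\pi]$, then $\int_E\int_Fh(x-y)\,dy\,dx$ does not decrease when $E$ and $F$ are replaced by the arcs of the same measures centered at $0$. Subtracting from $|E|\int_\T h$, we obtain
\[
\int_E\int_{\T\setminus F}h(x-y)\,dy\,dx\ge\int_{-p}^p\int_q^{2\pi-q}h(x-y)\,dy\,dx.
\]
Now take $h=\min\{k,N\}$, let $N\to\infty$, and apply \eqref{eq_Gk}.

For (iii), let $e_n(x):=\sqrt{2/\pi}\sin nx$. The Fourier series of the periodized Poisson kernel gives
\[
G(x,y)=\int_0^a\sum_{n\ge1}e^{-bn}e_n(x)e_n(y)\,db.
\]
The integrand is nonnegative, because that kernel is an increasing function of the cosine and $\cos(x-y)\ge\cos(x+y)$. By Tonelli's theorem,
\[
\iint G\,d\nu\,d\nu=\sum_{n\ge1}\frac{m_a(n)}{n}\Big(\int e_n\,d\nu\Big)^2.
\]
Expand $\psi=\sum\psi_ne_n$ and apply the Cauchy--Schwarz inequality. The claim follows from $n/m_a(n)\le1/a+n$, which is equivalent to $e^{an}\ge1+an$, and from $\sum n\psi_n^2\le\nm{\psi}_2\nm{\psi'}_2$.
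\end{proof}

\subsection{Similarity to a Hamilton--Jacobi equation}

In the time variable $s=at$, the model reads
\begin{equation}\label{eq_D}
\partial_s\rho=\partial_x\rho\,D\rho,\qquad D:=-a^{-1}H_a.
\end{equation}
The operator $D$ is skew-adjoint. Its symbol is $i\,d(\xi)$ with $d(\xi):=\sgn(\xi)m_a(|\xi|)/a$, and
\begin{equation}\label{eq_symbol}
|d(\xi)-d(\eta)|\le|\xi-\eta|,\qquad|d(\xi)|\le|\xi|,\qquad|d(\xi)-\xi|\le a\xi^2/2.
\end{equation}
So the formal limit as $a\to0$ is $\partial_s\theta=(\partial_x\theta)^2$. A smooth periodic solution of this equation lives until time $1/(2\max\theta_0'')$. Among periodic functions with $\theta_0''\le1$, the largest oscillation is $\pi^2/2$, attained by the periodic extension of $x^2/2$ from $[-\pi,\pi]$. This explains the constant $\pi^2/4$ in Theorem \ref{thm_circle}.

\section{Lower bounds on the time of existence}\label{sec_lower}

We first turn the preceding comparison into a lower bound for $\tau(a)$.

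\begin{lemma}\label{lem_lower}
We have $\tau(a)\gtrsim1$ for all $a>0$, and $\liminf_{a\to0}a\tau(a)\ge\pi^2/4$.
\end{lemma}

\begin{proof}
Since $m_a\le1$, the Sobolev inequality gives
\[
\frac12\frac{d}{dt}\nm{\rho_{xx}}_2^2=-\int_\T u_{xx}\rho_x\rho_{xx}\,dx-\frac32\int_\T u_x\rho_{xx}^2\,dx\lesssim\nm{\rho_{xx}}_2^3
\]
uniformly in $a$. By \eqref{eq_BKM}, the solution with $\rho_0=\cos x$ has $T_*\gtrsim1$. This is the first claim.

Next, fix $S<1/2$ and $\rho_0\in C^\infty(\T)$ with $\rho_0''\le1$. The maps $x\mapsto x-2s\rho_0'(x)$ are diffeomorphisms for $0\le s\le S$. Thus the method of characteristics gives a smooth solution of $\partial_s\theta=\theta_x^2$ on $[0,S]$ with data $\rho_0$. Let $\rho$ solve \eqref{eq_D} with the same data. The difference $w:=\rho-\theta$ satisfies
\[
\partial_sw=\rho_x\,Dw+w_x\,D\theta+\theta_x(D-\partial_x)\theta.
\]
For $v:=\partial_x^3w$, the Leibniz rule gives
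\[
\partial_sv=\rho_x\,Dv+(D\rho)\,v_x+R,\qquad\nm{R}_2\lesssim_\theta\nm{v}_2+\nm{v}_2^2+a.
\]
Here we used \eqref{eq_symbol} and the Poincar\'e and Sobolev inequalities; the only terms of $R$ that are quadratic in $w$ are multiples of $w_{xx}Dw_{xx}$ and $w_{xxx}Dw_x$.

By \eqref{eq_symbol} and Young's inequality for Fourier coefficients, the commutator $[D,\rho_x]$ has norm at most $\sum_nn^2|\widehat\rho(n)|\lesssim\nm{\rho_{xxx}}_2$ on $L^2$. The same sum bounds $\nm{D\rho_x}_\infty$. Hence
\[
\big|\gen{\rho_xDv+(D\rho)v_x,\ v}\big|=\tfrac12\big|\gen{[D,\rho_x]v,\ v}+\gen{D\rho_x,\ v^2}\big|\lesssim_\theta(1+\nm{v}_2)\nm{v}_2^2.
\]
Altogether, $\frac{d}{ds}\nm{v}_2\lesssim_\theta\nm{v}_2+\nm{v}_2^2+a$ and $v(\cdot,0)=0$. For small $a$, Gr\"onwall's inequality keeps $\nm{v}_2\le1$ up to time $S$, so \eqref{eq_BKM} yields $aT_*>S$.

Mollifying the periodic extension of $x^2/2$ gives data with $\rho_0''\le1$ and oscillation arbitrarily close to $\pi^2/2$. Letting $S\to1/2$ completes the proof.
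\end{proof}

\section{Finite time blow-up for periodic data}\label{sec_circle}

The upper bounds in Theorems \ref{thm_circle} and \ref{thm_holder} come from a single estimate.

\begin{proposition}\label{prop_main}
Let $1/2<\beta<1$, and let $\rho\in L^2(0,T;C^\beta(\T))$ be a weak solution on $[0,T]$. Then, for a universal constant $C$ and every $0<\eps\le1$,
\[
T\osc\rho_0\le\frac14\bigg(\pi\sqrt{\frac{1+\eps^2}{a}}+\frac{C}{\sqrt\eps}\bigg)^2.
\]
\end{proposition}

We deduce the two theorems before proving it.

\begin{proof}[Proof of Theorem \ref{thm_circle} and Theorem \ref{thm_holder}(i)]
We may assume $\beta<1$, and then $\eps=1$ gives Theorem \ref{thm_holder}(i). A smooth solution satisfies the hypotheses of the proposition for every $T<T_*$. Hence $\tau(a)\lesssim1+1/a$, every nonconstant datum has $T_*<\infty$, and \eqref{eq_BKM} applies. Letting first $a\to0$ and then $\eps\to0$ gives $\limsup_{a\to0}a\tau(a)\le\pi^2/4$. Lemma \ref{lem_lower} supplies the matching lower bounds.
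\end{proof}

For the rest of the section, $\rho$ is as in Proposition \ref{prop_main}, normalized so that $\min\rho_0=0$ and $\max\rho_0=M>0$. The mechanism is that the extreme values of $\rho$ are conserved while its sublevel sets shrink. Silvestre and Vicol exploited this conflict for the CCF equation through a De Giorgi iteration \cite[Section 5]{SV}. We instead symmetrize the sublevel sets and test against a moving weight, which retains the sharp constant. Define
\[
E_\lambda(t):=\{x\in\T:\rho(x,t)<\lambda\},\qquad X(\lambda,t):=\tfrac12|E_\lambda(t)|,\qquad0<\lambda<M.
\]

\begin{lemma}\label{lem_levels}
For each $t\in[0,T]$, the range of $\rho(\cdot,t)$ is $[0,M]$. Consequently, $X(\cdot,t)$ is strictly increasing with values in $(0,\pi)$. Moreover, for $0<\lambda<M$ and $0\le t_1<t_2\le T$,
\begin{equation}\label{eq_levels}
X(\lambda,t_1)-X(\lambda,t_2)\ge\int_{t_1}^{t_2}\int_0^MG\big(X(\lambda,t),X(\mu,t)\big)\,d\mu\,dt.
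\end{equation}
\end{lemma}

\begin{proof}
We begin with a commutator estimate in the manner of Constantin, E, and Titi \cite{CET}. Let $\zeta_\delta$ be a standard mollifier supported in $[-\delta,\delta]$, and put $\rho_\delta:=\zeta_\delta*\rho$ and $u_\delta:=\zeta_\delta*u=H_a\rho_\delta$. The weak formulation gives
\begin{equation}\label{eq_moll}
\partial_t\rho_\delta+u_\delta\,\partial_x\rho_\delta=r_\delta,\qquad r_\delta(x):=-\gen{f_1',f_2},
\end{equation}
where
\[
f_1(y):=(\rho(y)-\rho(x))\,\vartheta\Big(\frac{y-x}{\delta}\Big),\qquad f_2(y):=(u(y)-u_\delta(x))\,\zeta_\delta(x-y),
\]
and $\vartheta\in C_c^\infty(-3,3)$ equals $1$ on $[-2,2]$. Any $f$ supported in an interval of length $6\delta$ satisfies
\[
\nm{f}_{\dot H^{1/2}}^2\lesssim\int_{-\pi}^\pi\frac{\nm{f(\cdot+z)-f}_2^2}{z^2}\,dz\lesssim\delta[f]_\beta^2\int_\R\frac{\min\{|z|,\delta\}^{2\beta}}{z^2}\,dz\lesssim_\beta\delta^{2\beta}[f]_\beta^2.
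\]
Since $[f_1]_\beta\lesssim[\rho]_\beta$ and $[f_2]_\beta\lesssim\delta^{-1}[u]_\beta$, we get $\nm{r_\delta}_\infty\lesssim_{a,\beta}\delta^{2\beta-1}\nm{\rho}_{C^\beta}^2$. Thus $r_\delta\to0$ in $L^1(0,T;L^\infty)$.

Integrating \eqref{eq_moll} along the flow of $u_\delta$ shows that the maximum and minimum of $\rho_\delta$ change by at most $\int_0^T\nm{r_\delta}_\infty\,dt$. As $\rho_\delta\to\rho$ uniformly, the range of $\rho(\cdot,t)$ is $[0,M]$. The stated properties of $X(\cdot,t)$ follow from the continuity of $\rho$.

Now let $F$ be smooth and nondecreasing. By \eqref{eq_moll},
\[
\frac{d}{dt}\int_\T F(\rho_\delta)\,dx=\int_\T F(\rho_\delta)\Lambda_a\rho_\delta\,dx+\int_\T F'(\rho_\delta)r_\delta\,dx.
\]
Write the first term on the right using \eqref{eq_form}. Its integrand is nonnegative, so Fatou's lemma gives
\[
\int_\T F(\rho)\,dx\,\bigg|_{t_1}^{t_2}\ge\frac12\int_{t_1}^{t_2}\iint_{\T^2}\big(F(\rho(x))-F(\rho(y))\big)(\rho(x)-\rho(y))\,k(x-y)\,dx\,dy\,dt.
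\]
Let $F$ tend pointwise and boundedly to the indicator of $[\lambda,\infty)$. A second use of Fatou's lemma yields
\[
|E_\lambda(t_1)|-|E_\lambda(t_2)|\ge\int_{t_1}^{t_2}\int_{E_\lambda}\int_{\T\setminus E_\lambda}(\rho(y)-\rho(x))\,k(x-y)\,dy\,dx\,dt.
\]
In this integral, $\rho(y)-\rho(x)$ is the measure of the set of $\mu\in(0,M)$ for which $x\in E_\mu$ and $y\notin E_\mu$. Hence the inner double integral equals
\[
\int_0^M\int_{E_{\min\{\lambda,\mu\}}}\int_{\T\setminus E_{\max\{\lambda,\mu\}}}k(x-y)\,dy\,dx\,d\mu,
\]
and Lemma \ref{lem_G}(ii) gives \eqref{eq_levels}.
\end{proof}

We now move a marker from $\pi$ to $0$ during the time interval $(0,T)$. It must overtake every point $X(\lambda,t)$, while \eqref{eq_levels} limits the rate at which it can do so.

\begin{proof}[Proof of Proposition \ref{prop_main}]
Fix an even nonnegative $\chi\in C_c^\infty(-1,1)$ with $\int\chi^2=1$. Let $\gamma:(0,T)\to(0,\pi)$ be a smooth decreasing bijection, to be chosen later. Set
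\[
\ell(t):=\eps\sin\gamma(t),\qquad z:=\frac{x-\gamma(t)}{\ell(t)},\qquad\Phi(x,t):=\int_{-\infty}^z\chi(r)^2\,dr,
\]
and
\[
N(t):=\int_0^M\Phi(X(\lambda,t),t)\,d\lambda.
\]
By Lemma \ref{lem_levels}, we have $0<X(\lambda,T)\le X(\lambda,t)\le X(\lambda,0)<\pi$. So, for each $\lambda$, the integrand is $0$ for $t$ near $0$ and $1$ for $t$ near $T$. By dominated convergence,
\begin{equation}\label{eq_limits}
\lim_{t\to0}N(t)=0,\qquad\lim_{t\to T}N(t)=M.
\end{equation}

Let $[t_1,t_2]\subset(0,T)$. Since $\partial_x\Phi\ge0$ and $X(\lambda,\cdot)$ is nonincreasing, the function $t\mapsto\Phi(X(\lambda,t),t)-At$ is nonincreasing on $[t_1,t_2]$ for large $A$. Its increment is therefore at most the integral of its almost everywhere derivative. We bound $\partial_tX$ almost everywhere by \eqref{eq_levels} and integrate in $\lambda$ to obtain
\begin{equation}\label{eq_N}
N(t_2)-N(t_1)\le\int_{t_1}^{t_2}\bigg[\int\partial_t\Phi\,d\sigma_t-\iint\partial_x\Phi(x,t)\,G(x,y)\,d\sigma_t(x)\,d\sigma_t(y)\bigg]dt.
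\end{equation}
Here $\sigma_t$ is the image of Lebesgue measure on $(0,M)$ under $X(\cdot,t)$.

We have $\partial_x\Phi=\omega^2$ and $\partial_t\Phi=\psi\omega$, where
\[
\omega:=\ell^{-1/2}\chi(z),\qquad\psi:=-\gamma'\,(1+\eps z\cos\gamma)\,\ell^{-1/2}\chi(z).
\]
Both functions are compactly supported in $(0,\pi)$, because $\ell\le\min\{\gamma,\pi-\gamma\}$. As $\chi$ is even, $\nm{\psi}_2^2\le(1+\eps^2)|\gamma'|^2$. Also $\nm{\partial_x\psi}_2\lesssim|\gamma'|/\ell$. Thus, for a universal $C_0>0$,
\[
\frac1a\nm{\psi}_2^2+\nm{\psi}_2\nm{\partial_x\psi}_2\le|\gamma'|^2W(\gamma)^2,\qquad W(r):=\Big(\frac{1+\eps^2}{a}+\frac{C_0}{\eps\sin r}\Big)^{1/2}.
\]

Put $\nu:=\omega\sigma_t$ and $\mathcal E:=\iint G\,d\nu\,d\nu$. The kernel $G$ is symmetric and positive, and $\omega(x)^2+\omega(y)^2\ge2\omega(x)\omega(y)$. Hence the double integral in \eqref{eq_N}, which is finite for almost every $t$, is at least $\mathcal E$. By Lemma \ref{lem_G}(iii), the bracket in \eqref{eq_N} is at most
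\[
\int\psi\,d\nu-\mathcal E\le|\gamma'|W(\gamma)\,\mathcal E^{1/2}-\mathcal E\le\tfrac14|\gamma'|^2W(\gamma)^2.
\]

Since $(\sin r)^{-1/2}$ is integrable on $(0,\pi)$,
\[
L:=\int_0^\pi W(r)\,dr\le\pi\sqrt{\frac{1+\eps^2}{a}}+\frac{C}{\sqrt\eps}.
\]
We choose $\gamma$ by requiring $\int_{\gamma(t)}^\pi W(r)\,dr=Lt/T$, so that $|\gamma'|W(\gamma)=L/T$. Then \eqref{eq_limits} and \eqref{eq_N} give $M\le L^2/(4T)$, as claimed.
\end{proof}

\section{A global solution at the H\"older threshold}\label{sec_cusp}

The solution in Theorem \ref{thm_holder}(ii) is obtained by separating variables.

\begin{proposition}\label{prop_profile}
Fix $a>0$. There are $\kappa>0$ and an even $\phi\in C^{1/2}(\T)$, nonincreasing on $[0,\pi]$ with $\phi(0)=2$ and $\phi(\pi)=1$, such that $(H_a\phi)\,\phi'=-\kappa\phi$ as measures on $\T$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm_holder}(ii)]
As $\phi$ is in $C^{1/2}$ and has bounded variation, $\nm{\phi(\cdot+z)-\phi}_2^2\lesssim_\phi|z|^{3/2}$. Hence $\phi\in H^{1/2}(\T)$. For continuous $f\in H^{1/2}(\T)$, mollifying $f$ shows that $\gen{\phi',f}=\int f\,d\phi$. This applies to $f=\varphi H_a\phi$ for smooth $\varphi$. It follows that
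\[
\rho(x,t):=-\frac{\phi(x)}{\kappa(1+t)}
\]
is a global weak solution with the required properties.
\end{proof}

We construct $\phi$ by regularization. The uniform H\"older bound below follows the idea of the a priori estimate for stationary solutions of the forced CCF equation in \cite{SV}.

\begin{proof}[Proof of Proposition \ref{prop_profile}]
Let $0<\delta<\min\{1,1/c_a\}$ and $G_\delta:=\delta+\min\{G,1/\delta\}$. Let $\mathcal S\subset L^2(0,\pi)$ be the set of probability densities bounded by $4\delta^{-2}$. It is convex and weakly compact. For $\omega\in\mathcal S$, put
\[
\phi_\omega(x):=1+\int_x^\pi\omega(y)\,dy,\qquad v_\omega(x):=\int_0^\pi G_\delta(x,y)\omega(y)\,dy,
\]
and let $\mathcal T\omega$ be the multiple of $\phi_\omega/v_\omega$ with integral $1$. Since $\delta/2\le\phi_\omega/v_\omega\le2/\delta$, the map $\mathcal T$ sends $\mathcal S$ to itself. It takes weakly convergent sequences to sequences that converge pointwise and boundedly, so it is continuous and compact in $L^2$. Schauder's theorem gives a fixed point $\omega_\delta$. With $\phi_\delta$ and $v_\delta$ denoting the corresponding functions, we have
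\begin{equation}\label{eq_fixed}
\omega_\delta v_\delta=\kappa_\delta\phi_\delta\qquad\text{for some }\kappa_\delta>0.
\end{equation}

If $|I|\le\dist(I,\{0,\pi\})$, then integrating \eqref{eq_fixed} over $I$ and using Lemma \ref{lem_G}(i) gives $c_a(\int_I\omega_\delta)^2\le2\kappa_\delta|I|$. A general interval can be cut into such intervals at the points $2^{-j}\pi$ and $\pi-2^{-j}\pi$, $j\ge1$. Summing the resulting geometric series gives
\begin{equation}\label{eq_half}
\int_I\omega_\delta\,dx\lesssim_a\kappa_\delta^{1/2}|I|^{1/2}\qquad\text{for every interval }I\subset(0,\pi).
\end{equation}
Taking $I=(0,\pi)$ shows that $\kappa_\delta\gtrsim_a1$. Next, \eqref{eq_half}, the logarithmic bound on $G$, and a dyadic decomposition in $|x-y|$ give
\begin{equation}\label{eq_Gsquare}
\sup_x\int_0^\pi\big(G(x,y)+G(x,y)^2\big)\omega_\delta(y)\,dy\lesssim_a\kappa_\delta^{1/2}.
\end{equation}
Integrating \eqref{eq_fixed} now yields $\pi\kappa_\delta\le\sup v_\delta\lesssim_a1+\kappa_\delta^{1/2}$, so $\kappa_\delta\lesssim_a1$.

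Extend $\phi_\delta$ evenly to $\T$. Since $|G-G_\delta|\le\delta(1+G^2)$, it follows from \eqref{eq_even} and \eqref{eq_Gsquare} that $|H_a\phi_\delta-v_\delta|\lesssim_a\delta$ on $(0,\pi)$. By \eqref{eq_fixed} and symmetry,
\[
\nm{(H_a\phi_\delta)\phi_\delta'+\kappa_\delta\phi_\delta}_{L^1(\T)}\lesssim_a\delta.
\]
The functions $\phi_\delta$ are bounded in $C^{1/2}(\T)$ by \eqref{eq_half}. Along a sequence $\delta\to0$, we therefore have $\kappa_\delta\to\kappa>0$ and $\phi_\delta\to\phi$ in $C^{1/4}$, with $\phi\in C^{1/2}(\T)$. Then $H_a\phi_\delta\to H_a\phi$ uniformly and $\phi_\delta'\to\phi'$ weakly as measures. Passing to the limit completes the proof.
\end{proof}

\section{Finite time blow-up on the real line}\label{sec_line}

Sublevel sets on the line may have infinite measure, so we need a different argument. Following the approach of \cite{CC10} and \cite[Section 3]{SV} to the CCF equation, we track $\Lambda\rho$ along the trajectory of a critical point. We use $\Lambda\rho$ even though the velocity gradient in \eqref{eq_model} is $\Lambda_a\rho$, because its time derivative turns out to be a sum of squares for every $a$.

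For $f\in C_b^\infty(\R)$ with $f'(0)=0$, define
\begin{gather*}
J[f]:=-\Lambda f(0)=\frac1\pi\int_\R\frac{f(y)-f(0)}{y^2}\,dy,\qquad\cD[f]:=\int_\R\frac{(f(y)-f(0))^2}{y^2(1+y^2)}\,dy,\\
\cQ[f]:=-\frac1\pi\int_\R\frac{(H_af(y)-H_af(0))f'(y)}{y^2}\,dy.
\end{gather*}
Since $K_a$ is odd,
\begin{equation}\label{eq_Ha}
H_af(x)=\int_\R K_a(x-y)(f(y)-f(x))\,dy,\qquad\nm{H_af}_\infty\le a\nm{f'}_\infty.
\end{equation}
Thus $H_a$ preserves $C_b^\infty(\R)$, and all three integrals converge absolutely.

\begin{proposition}\label{prop_Q}
Let $f\in C_b^\infty(\R)$ be nonconstant with $f'(0)=0$. Then
\begin{equation}\label{eq_Q}
\cQ[f]\gtrsim_a\cD[f]\qquad\text{and}\qquad\cQ[f]\ge\frac{a\,|J[f]|^3}{8\,(a|J[f]|+\osc f)}.
\end{equation}
\end{proposition}

We postpone the proof and first show that the critical points of a global solution would have to move very slowly. The flow of $u$ consists of increasing diffeomorphisms of $\R$, and it preserves the values and the critical points of $\rho$. For a trajectory $q(t)$ that starts at a critical point, write
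\[
\cD_q(t):=\cD[\rho(q(t)+\cdot,t)],\qquad B_q(t):=\int_\R|K_a(q(t)-y)|\,|\rho(y,t)-\rho(q(t),t)|\,dy.
\]
By \eqref{eq_Ha}, we have $|q'|\le B_q$. In the next two proofs, the positive constants $c$ and $C$ may depend on $a$, on the solution, and on the trajectories, but not on $t$.

\begin{lemma}\label{lem_slow}
Let $\rho\in C([0,\infty);C_b^\infty(\R))$ be a nonconstant solution to \eqref{eq_model}, and let $q$ be a trajectory starting at a critical point. Then, for all $t\ge0$,
\[
\int_t^\infty\cD_q(s)\,ds\le C(1+t)^{-1/2},\qquad\int_0^tB_q(s)\,ds\le C(1+t)^{1/4}.
\]
\end{lemma}

\begin{proof}
The function $f(y,t):=\rho(q(t)+y,t)$ has constant oscillation $M>0$ and satisfies
\[
\partial_tf(y,t)=-(H_af(y,t)-H_af(0,t))\,\partial_yf(y,t).
\]
The right side is $O(\min\{y^2,1\})$, locally uniformly in time. So $J(t):=J[f(\cdot,t)]$ may be differentiated under the integral sign, and Proposition \ref{prop_Q} gives
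\[
J'=\cQ[f]\ge\frac{a|J|^3}{8(a|J|+M)}.
\]
If $J$ were ever positive, it would become infinite in finite time. Hence $J(0)\le J(t)\le0$ for all $t$. It follows that $J'\ge c|J|^3$, so $|J(t)|\le C(1+t)^{-1/2}$. The first estimate now follows from
\[
\int_t^\infty\cD_q\,ds\le C\int_t^\infty J'\,ds\le C|J(t)|.
\]
Since $\int_\R K_a(y)^2y^2(1+y^2)\,dy<\infty$, the Cauchy--Schwarz inequality gives $B_q\le C\cD_q^{1/2}$. The integral of $B_q$ over $\{2^j\le1+s\le2^{j+1}\}$ is therefore at most $C2^{j/2}2^{-j/4}$. Summing in $j$ gives the second estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_line}]
Suppose that a global solution exists. Normalize $\rho_0(x_0)=0$, and let $q$ be the trajectory starting at $x_0$.

We claim first that $\rho_0$ vanishes at all of its critical points. If not, let $p$ be the trajectory of a critical point with value $h\ne0$. By Lemma \ref{lem_slow},
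\[
\ell(t):=1+|p(t)-q(t)|\le C(1+t)^{1/4}.
\]
Every point of $[q,q+\ell]$ is within $2\ell$ of both $p$ and $q$, and $\rho^2+(\rho-h)^2\ge h^2/2$ everywhere. Hence
\[
\cD_p(t)+\cD_q(t)\ge c\,\ell(t)^{-3}\ge c(1+t)^{-3/4}.
\]
This contradicts the integrability of $\cD_p$ and $\cD_q$, and proves the claim.

By hypothesis, there is a point $z_0$ with $h:=\rho_0(z_0)>0$. After a reflection, we may assume $z_0>x_0$. For any $y\ge z_0$, the maximum of $\rho_0$ on $[x_0,y]$ is positive, so by the claim it can only be attained at $y$. Thus $\rho_0\le h$ on $[x_0,z_0]$ and $\rho_0\ge h$ on $[z_0,\infty)$. If $z(t)$ is the trajectory starting at $z_0$, then
\[
\rho(\cdot,t)\le h\ \text{ on }[q(t),z(t)],\qquad\rho(\cdot,t)\ge h\ \text{ on }[z(t),\infty).
\]
Consequently, $K_a(z-y)(\rho(y)-h)\le0$ for all $y>q$. Since $K_a$ is positive and decreasing on $(0,\infty)$, formula \eqref{eq_Ha} gives
\[
z'\le\int_{-\infty}^qK_a(z-y)(\rho(y)-h)\,dy\le\int_{-\infty}^qK_a(q-y)|\rho(y)|\,dy\le B_q.
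\]
By Lemma \ref{lem_slow}, we get $1+z(t)-q(t)\le C(1+t)^{1/4}$. But then
\[
\cD_q(t)\ge\int_{1+z(t)-q(t)}^\infty\frac{h^2}{y^2(1+y^2)}\,dy\ge c(1+t)^{-3/4},
\]
which again contradicts the integrability of $\cD_q$.
\end{proof}

It remains to prove Proposition \ref{prop_Q}. We write $\cQ$ as a sum of squares of tails of Fourier integrals. This device was used for the Hilbert transform by Bauer, Kolev, and Preston \cite{BKP}.

\begin{lemma}\label{lem_squares}
Let $f\in C_c^\infty(\R)$ be real with $f'(0)=0$, and write $f'(y)=\int_\R w(\xi)e^{i\xi y}\,d\xi$. For $r>0$, set
\[
\Omega(r):=\int_r^\infty w(\xi)\,d\xi,\qquad U(r):=\int_r^\infty\frac{m_a(\xi)}{\xi}w(\xi)\,d\xi,\qquad n_a(r):=\frac{r^2}{m_a(r)}.
\]
Then $n_a'\ge1/a$, and
\begin{equation}\label{eq_squares}
\cQ[f]=2\int_0^\infty ae^{-ar}|\Omega(r)|^2\,dr+2\int_0^\infty n_a'(r)|U(r)|^2\,dr.
\end{equation}
\end{lemma}

\begin{proof}
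Since $m_a$ is concave with $m_a(0)=0$ and $m_a'(0)=a$, the function $r/m_a(r)$ increases from $1/a$. Hence $n_a(0+)=0$ and $n_a'\ge1/a$.

Plancherel's theorem, applied to $(e^{i\xi y}-1)/(iy)=\int_0^\xi e^{iry}\,dr$, gives
\begin{equation}\label{eq_plancherel}
\int_\R\frac{(e^{i\xi y}-1)(e^{-i\eta y}-1)}{y^2}\,dy=2\pi\min\{|\xi|,|\eta|\}\,\mathbf 1_{\{\xi\eta>0\}}.
\end{equation}
As $f$ is real and $f'(0)=0$, we have
\[
H_af(y)-H_af(0)=-\int_\R\frac{m_a(|\xi|)}{|\xi|}w(\xi)(e^{i\xi y}-1)\,d\xi,\qquad f'(y)=\int_\R\overline{w(\eta)}(e^{-i\eta y}-1)\,d\eta.
\]
Substituting these into $\cQ[f]$, and using \eqref{eq_plancherel} and $w(-\xi)=\overline{w(\xi)}$, we obtain
\[
\cQ[f]=2\int_0^\infty\!\!\int_0^\infty\Big(\frac{m_a(\xi)}{\xi}+\frac{m_a(\eta)}{\eta}\Big)\min\{\xi,\eta\}\,w(\xi)\overline{w(\eta)}\,d\xi\,d\eta.
\]
By considering the cases $\xi\le\eta$ and $\eta\le\xi$, one checks that
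\[
\Big(\frac{m_a(\xi)}{\xi}+\frac{m_a(\eta)}{\eta}\Big)\min\{\xi,\eta\}=m_a(\min\{\xi,\eta\})+\frac{m_a(\xi)}{\xi}\,\frac{m_a(\eta)}{\eta}\,n_a(\min\{\xi,\eta\}).
\]
Write $m_a(\min\{\xi,\eta\})$ and $n_a(\min\{\xi,\eta\})$ as the integrals of $m_a'$ and $n_a'$ over $0<r<\min\{\xi,\eta\}$. Fubini's theorem then gives \eqref{eq_squares}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_Q}]
We first prove the two bounds
\begin{equation}\label{eq_Qb}
\cQ[f]\gtrsim_a\cD[f],\qquad\cQ[f]\ge\frac{a}{2b}\,(\Lambda_bf(0))^2\quad\text{for all }b\ge a.
\end{equation}
It is enough to do this for $f\in C_c^\infty(\R)$. Indeed, let $\vartheta\in C_c^\infty(\R)$ equal $1$ near $0$. The functions $f(y)\vartheta(y/R)$ are bounded in $C_b^\infty(\R)$ for $R\ge1$, so each quantity in \eqref{eq_Qb} passes to the limit $R\to\infty$ by \eqref{eq_Ha} and dominated convergence.

In the notation of Lemma \ref{lem_squares},
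\[
\Lambda_bf(0)=2\im\int_0^\infty m_b(\xi)w(\xi)\,d\xi=2\im\int_0^\infty be^{-br}\Omega(r)\,dr.
\]
By the Cauchy--Schwarz inequality and \eqref{eq_squares},
\[
(\Lambda_bf(0))^2\le4\int_0^\infty be^{-br}|\Omega(r)|^2\,dr\le\frac{2b}{a}\cQ[f].
\]
This is the second bound in \eqref{eq_Qb}.

For the first, write $f=f_1+f_2$ with $f_2:=P_a*f$. By \eqref{eq_plancherel},
\[
\int_\R\frac{(f_1(y)-f_1(0))^2}{y^2}\,dy=4\pi\int_0^\infty|U|^2\,dr,\qquad\int_\R\frac{(f_2'(y)-f_2'(0))^2}{y^2}\,dy=4\pi\int_0^\infty|V|^2\,dr,
\]
where
\[
V(r):=\int_r^\infty e^{-a\xi}w(\xi)\,d\xi=e^{-ar}\Omega(r)-\int_r^\infty ae^{-a\xi}\Omega(\xi)\,d\xi.
\]
The last integral has squared modulus at most $e^{-ar}\cQ[f]/2$. Thus \eqref{eq_squares} gives $\int_0^\infty(|U|^2+|V|^2)\,dr\lesssim_a\cQ[f]$. Since $2\re\Omega(0)=f'(0)=0$, we also have $f_2'(0)^2=(2\re V(0))^2\le2\cQ[f]$. Finally, Hardy's inequality gives
\[
\int_\R\frac{(f_2(y)-f_2(0)-f_2'(0)y)^2}{y^4}\,dy\le\frac49\int_\R\frac{(f_2'(y)-f_2'(0))^2}{y^2}\,dy\lesssim_a\cQ[f].
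\]
These estimates control the contribution to $\cD[f]$ of each of the three terms in
\[
f(y)-f(0)=\big(f_1(y)-f_1(0)\big)+f_2'(0)y+\big(f_2(y)-f_2(0)-f_2'(0)y\big).
\]
This proves \eqref{eq_Qb}.

Now let $f\in C_b^\infty(\R)$ be as in the proposition. The operator $\Lambda-\Lambda_b$ is convolution with $(b^2-y^2)/(\pi(y^2+b^2)^2)$. This kernel has integral zero, and its positive part has integral $1/(\pi b)$. Therefore
\[
|\Lambda_bf(0)|\ge|J[f]|-\frac{\osc f}{\pi b}.
\]
If $J[f]\ne0$, take $b=a+\osc f/|J[f]|$. Then $|\Lambda_bf(0)|\ge|J[f]|/2$, and \eqref{eq_Qb} gives the second inequality in \eqref{eq_Q}. If $J[f]=0$, that inequality follows from the first.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} A. Baernstein II and B. A. Taylor, \emph{Spherical rearrangements, subharmonic functions, and $*$-functions in $n$-space}, Duke Math. J. \textbf{43} (1976), 245--268.

\bibitem{BKP} M. Bauer, B. Kolev, and S. C. Preston, \emph{Geometric investigations of a vorticity model equation}, J. Differential Equations \textbf{260} (2016), 478--516.

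\bibitem{CC09} A. Castro and D. C\'ordoba, \emph{Self-similar solutions for a transport equation with non-local flux}, Chin. Ann. Math. Ser. B \textbf{30} (2009), 505--512.

\bibitem{CC10} A. Castro and D. C\'ordoba, \emph{Infinite energy solutions of the surface quasi-geostrophic equation}, Adv. Math. \textbf{225} (2010), 1820--1829.

\bibitem{CET} P. Constantin, W. E, and E. S. Titi, \emph{Onsager's conjecture on the energy conservation for solutions of Euler's equation}, Comm. Math. Phys. \textbf{165} (1994), 207--209.

\bibitem{CCF05} A. C\'ordoba, D. C\'ordoba, and M. A. Fontelos, \emph{Formation of singularities for a transport equation with nonlocal velocity}, Ann. of Math. \textbf{162} (2005), 1377--1389.

\bibitem{CCF06} A. C\'ordoba, D. C\'ordoba, and M. A. Fontelos, \emph{Integral inequalities for the Hilbert transform applied to a nonlocal transport equation}, J. Math. Pures Appl. \textbf{86} (2006), 529--540.

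\bibitem{Dai} M. Dai, \emph{Finite-time blowup for 2D unforced IPM}, arXiv:2610.06712.

\bibitem{KS} A. Kiselev and N. A. Sarsam, \emph{Finite time blow-up in a 1D model of the incompressible porous media equation}, Nonlinearity \textbf{38} (2025), 055018; arXiv:2412.16376.

\bibitem{LZ} C. Liu and W. Zhang, \emph{On a 1D nonlocal transport of the incompressible porous media equation}, arXiv:2503.16238.

\bibitem{PW} S. C. Preston and P. Washabaugh, \emph{Euler--Arnold equations and Teichm\"uller theory}, Differential Geom. Appl. \textbf{59} (2018), 1--11.

\bibitem{SV} L. Silvestre and V. Vicol, \emph{On a transport equation with nonlocal drift}, Trans. Amer. Math. Soc. \textbf{368} (2016), 6159--6188.

\bibitem{Z1} W. Zhang, \emph{Finite time blow-up for a multi-dimensional model of the Kiselev--Sarsam equation}, J. Differential Equations \textbf{467} (2026), 114275.

\bibitem{Z2} W. Zhang, \emph{Remarks on a multi-dimensional transport equation with nonlocal velocity}, arXiv:2610.04632.

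\bibitem{Zheng} F. Zheng, \emph{Finite-time blowup of the IPM equation from smooth initial data without forcing}, arXiv:2610.06544.

\end{thebibliography}
\end{document}
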